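\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sums}{\sideset{}{^\ast}\sum}
\newcommand{\lx}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\GRH}{\mathrm{GRH}}
\newcommand{\meas}{\operatorname{meas}}

\title[Squarefree integers in progressions to almost all moduli]{On the variance of squarefree integers in arithmetic progressions to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11N69, 11M26}

\begin{document}

\begin{abstract}
We study the variance of the number of squarefree integers up to $x$ in the reduced classes modulo $q$. Its conjectured size was known for prime $q \geq x^{5/11+\eps}$, and for prime $q \geq x^{1/3+\eps}$ under the Generalized Riemann Hypothesis (GRH). Using the recently announced zero-free half-plane $\Re(s)>7/8$, we obtain the conjectured upper bound for almost all $q \geq x^{3/11}$. Under GRH we reach $x^{2/9}$, and $x^{1/5}$ for prime moduli. Without any hypothesis, we prove the asymptotic formula for almost all $q \geq x^{1/3+\eps}$. We also show that the exponents $3/11$ and $1/3$ cannot be lowered without wider zero-free half-planes than those used to obtain them.
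\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Distribution in arithmetic progressions: averaging over the modulus}

For $x \geq 1$, $q \geq 1$ and $a$ coprime to $q$, define $E(x;q,a)$ by
\[
\sum_{\substack{n \leq x \\ n \equiv a \md{q}}} |\mu(n)| = \frac{x}{q} \prod_{p \nmid q} \left(1-\frac1{p^2}\right) + E(x;q,a).
\]
Hooley \cite{Ho1} showed that $E(x;q,a) \ll (x/q)^{1/2}+q^{1/2+\eps}$. Much more is believed. The following conjecture goes back to a remark of Montgomery (see \cite{Cr}), and was given this form by Le Boudec \cite{LB}.

\begin{conj}\label{Conj}
For fixed $\eps>0$ and $q \leq x$, we have $E(x;q,a) \ll (x/q)^{1/4}x^{\eps}$.
\end{conj}

We are concerned with the variance
\[
V(x;q) = \sums_{a \md{q}} E(x;q,a)^2.
\]
A star restricts a sum over classes or integers to those coprime to $q$, and a sum over characters to the primitive ones. Conjecture \ref{Conj} predicts that
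\begin{equation}\label{Goal}
V(x;q) \ll x^{1/2+\eps}q^{1/2}.
\end{equation}
The corresponding bound for primes follows from GRH by a theorem of Tur\'an, and Le Boudec asked for which $q$ one can prove \eqref{Goal}. Improving on Blomer \cite{Bl}, he obtained it for $q \geq x^{1/2}$, as a consequence of
\begin{equation}\label{LB}
V(x;q) \ll x^{\eps}\left(x^{1/2}q^{1/2}+xq^{-1/2}\right).
\end{equation}
Nunes \cite{Nu} (see also Parry \cite{Pa}) proved, for $x^{31/41+\eps} \leq q \leq x^{1-\eps}$, the formula
\begin{equation}\label{Asymp}
V(x;q) \sim C_q x^{1/2}q^{1/2}, \qquad
C_q = \frac{\zeta(3/2)}{\pi} \prod_p \left(1-\frac3{p^2}+\frac2{p^3}\right) \prod_{p \mid q}\left(1+\frac2p\right)^{-1}.
\end{equation}
Croft \cite{Cr}, Warlimont \cite{Wa} and Vaughan \cite{Va} had obtained formulas of this type on average over $q \leq Q$, for $Q \geq x^{2/3+\eps}$.

The closest earlier work is due to Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite{GMRR}. They proved \eqref{Asymp} for prime $q \geq x^{5/11+\eps}$, and for prime $q \geq x^{1/3+\eps}$ under the Generalized Lindel\"of Hypothesis. They observed that GRH gives a smoothed form of \eqref{Goal} for $q \leq x^{1-\eps}$, and that removing the smoothing appears to be difficult. As far as we know, \eqref{Goal} has not been obtained below the exponent $1/3$, even under GRH and on average over $q$.

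Our main result passes this exponent. Write $\GRH(\Theta)$ for the statement that no Dirichlet $L$-function vanishes in the half-plane $\Re(s)>\Theta$. Thus $\GRH(1)$ is trivial, and $\GRH(1/2)$ is GRH.

\begin{theorem}\label{T1}
Let $\eps>0$ and $\Theta \in [7/8,1]$ be fixed, and assume $\GRH(\Theta)$. For $1 \leq Q \leq x$, we have
\[
\sum_{q \leq Q} V(x;q) \ll x^{\eps}\left(x^{1/2}Q^{3/2}+x^{\Theta}Q^{1-\Theta}\right).
\]
In particular, for $x^{(2\Theta-1)/(2\Theta+1)} \leq Q \leq x$, we have
\begin{equation}\label{Average}
\sum_{q \leq Q} V(x;q) \ll x^{1/2+\eps}Q^{3/2}.
\end{equation}
\end{theorem}

The case $\Theta=1$ is unconditional. On average, it replaces the term $xq^{-1/2}$ in \eqref{LB} by $xq^{-1}$. The statement $\GRH(7/8)$ is the quasi-Riemann Hypothesis proved in the recent preprint \cite{OAI}. It gives the following.

\begin{corollary}\label{C1}
The bound \eqref{Average} holds for $x^{3/11} \leq Q \leq x$.
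\end{corollary}

The preprint \cite{OAI} is used only in Corollaries \ref{C1}, \ref{C2} and \ref{C4}. Slightly wider half-planes are claimed in \cite{Liu,XS}, and an announced proof of the Riemann Hypothesis is reported in \cite{Pi2}. We use none of these, but we record what our method gives under the full GRH.

\begin{theorem}\label{T2}
Assume GRH. Then \eqref{Average} holds for $x^{2/9} \leq Q \leq x$. If the sum is restricted to primes $q \in (Q/2,Q]$, it holds for $x^{1/5} \leq Q \leq x$.
\end{theorem}

We next show that, for almost all moduli, the whole conditional range of \cite{GMRR} can be reached with no hypothesis.

\begin{theorem}\label{T3}
Let $\eta>0$ be fixed. For $x^{1/3+\eta} \leq Q \leq x^{1-\eta}$, we have
\[
\sum_{Q/2<q \leq Q} \left|V(x;q)-C_q x^{1/2}q^{1/2}\right| \ll x^{1/2-\eta/100}Q^{3/2}.
\]
\end{theorem}

We stress that below $x^{1/3}$ we prove upper bounds only, and that we do not enlarge the range of \cite{GMRR} for a prescribed modulus. On the other hand, the way in which the range of \eqref{Average} depends on $\Theta$ is the correct one.

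\begin{theorem}\label{T4}
Let $\Theta \in (1/2,1)$. Assume that, for every $\eps>0$, the bound \eqref{Average} holds for $x^{(2\Theta-1)/(2\Theta+1)} \leq Q \leq x$. Then $L(s,\psi^2) \neq 0$ for $\Re(s)>\Theta$ and every Dirichlet character $\psi$.
\end{theorem}

Theorems \ref{T1}, \ref{T2} and \ref{T3} rest on two estimates for character sums. Fix a smooth non-increasing function $\omega$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $w(u)=\omega(u)-\omega(2u)$, which is supported in $[1/2,2]$. For $\chi$ modulo $q$, let
\[
\Delta(\chi;u)=\sum_{m \leq u}\chi(m)-\mathbf{1}_{\chi=\chi_0}\frac{\varphi(q)}{q}u,
\qquad
E_D(\chi;y)=\sum_{d \geq 1}\mu(d)\chi^2(d)w\left(\frac dD\right)\Delta\left(\chi;\frac{y}{d^2}\right),
\]
and put
\[
W(y,D,R)=\sum_{R \leq r<2R}\ \sums_{\chi \md{r}}|E_D(\chi;y)|^2.
\]
In both propositions we fix $\eps>0$ and $\Theta \in \{1/2\} \cup [7/8,1]$, and we assume $\GRH(\Theta)$. Moreover $0<y \leq x$, $1/2 \leq D \leq x$, and $R \in [1,x]$ is a power of $2$.

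\begin{proposition}\label{P1}
If $D \leq 2(y/R)^{1/2}$, then
\[
W(y,D,R) \ll x^{\eps}\left(x^{1/2}R^{5/2}+x^{\Theta}R^{2-\Theta}+\min\{x,x^{2/3}R^2\}\right).
\]
\end{proposition}

\begin{proposition}\label{P2}
If $D>2(y/R)^{1/2}$, then
\begin{equation}\label{P2a}
W(y,D,R) \ll x^{\eps}\left(x^{1/2}R^{5/2}+x^{\Theta}R^{2-\Theta}\right),
\end{equation}
and, unconditionally,
\begin{equation}\label{P2b}
W(y,D,R) \ll x^{\eps}\left(x^{1/2}R^{5/2}\left(\frac{y}{RD^2}\right)^{1/20}+xR\right).
\end{equation}
\end{proposition}

Splitting at $D \approx (y/R)^{1/2}$, and treating large $D$ through large values of Dirichlet polynomials, is the strategy of \cite{GMRR}. Two obstacles arise when one averages over the modulus. First, the sharp cut-off produces phases $e(ly/rd^2)$ which depend on $r$, so that the large sieve does not apply. We pass to the complementary divisor, as Hooley did for primes \cite{Ho2}, and we use the sum over $l$ to make the resulting kernel thinly supported. Second, the map $\chi \mapsto \chi^2$ is far from injective when the modulus varies. We handle its fibres with the quadratic large sieve, and we balance this against zero-density estimates for $L(s,\chi)$ and $L(s,\chi^2)$.

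\subsection{Density results}

By Chebyshev's inequality and Corollary \ref{C1}, Conjecture \ref{Conj} is true for almost all progressions of modulus at least $x^{3/11}$.

\begin{corollary}\label{C2}
Let $\eps>0$ be fixed and $x^{3/11} \leq Q \leq x$. The number of pairs $(q,a)$ with $Q/2<q \leq Q$, $a \in (\mathbb{Z}/q\mathbb{Z})^{\times}$ and $|E(x;q,a)|>(x/q)^{1/4}x^{\eps}$ is $O(Q^2x^{-\eps})$.
\end{corollary}

In the same way, Theorem \ref{T3} yields an exceptional set which is thin even among the primes.

\begin{corollary}\label{C3}
Let $\eta>0$ be fixed and $x^{1/3+\eta} \leq Q \leq x^{1-\eta}$. For all but $O(Qx^{-\eta/200})$ integers $q \in (Q/2,Q]$, we have $V(x;q)=\left(C_q+O(x^{-\eta/200})\right)x^{1/2}q^{1/2}$.
\end{corollary}

\subsection{Correlations}

For a permutation $\gamma$ of $(\mathbb{Z}/q\mathbb{Z})^{\times}$, let $T_{\gamma}(x;q)$ count, as in \cite{LB}, the pairs of squarefree $n_1,n_2 \leq x$ coprime to $q$ with $n_1 \equiv \gamma(n_2) \md{q}$.

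\begin{corollary}\label{C4}
Let $\eps>0$ be fixed. For $x^{3/11} \leq Q \leq x$, we have
\[
\sum_{q \leq Q}\max_{\gamma}\left|T_{\gamma}(x;q)-\frac1{\varphi(q)}\Bigg(\sums_{n \leq x}|\mu(n)|\Bigg)^2\right| \ll x^{1/2+\eps}Q^{3/2}.
\]
\end{corollary}

Indeed, let $\overline{E}$ be the mean of $E(x;q,a)$ over $a$. The difference above is the sum over $a$ of $(E(x;q,a)-\overline{E})(E(x;q,\gamma(a))-\overline{E})$, so its absolute value is at most $V(x;q)$.

\section{Preliminaries}

From now on $\eps>0$ is small and fixed, and $x$ is large. We write $A \lx B$ for $A \ll x^{O(\eps)}B$, and $e(u)=e^{2\pi iu}$. Moduli, lengths and heights are at most $x^{O(1)}$ unless stated otherwise. Until the end of Section \ref{S33} we assume $\GRH(\Theta)$ with $\Theta \in \{1/2\} \cup [7/8,1]$.

We need the large sieve inequalities of Gallagher \cite{Ga} and Heath-Brown \cite[Corollary 2]{HB}.

\begin{lemma}\label{LSieve}
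For all $B,T,N \geq 1$ and complex numbers $a_n$, we have
\[
\sum_{b \leq B}\ \sums_{\psi \md{b}}\int_{-T}^T\Big|\sum_{n \leq N}a_n\psi(n)n^{-it}\Big|^2dt \ll (B^2T+N)\sum_{n \leq N}|a_n|^2.
\]
If $\psi$ runs over the real primitive characters of conductor at most $B$, then
\[
\sum_{\psi}\Big|\sum_{n \leq N}a_n\psi(n)\Big|^2 \ll (BN)^{\eps}(B+N)\sum_{\substack{n_1,n_2 \leq N \\ n_1n_2=\square}}|a_{n_1}a_{n_2}|.
\]
\end{lemma}

For primitive $\psi$ and real $t$, and for $\delta \in [0,1]$, we set
\[
\lambda(\psi,t)=\max\big(\{0\} \cup \{2\beta-1 : L(\beta+i\gamma,\psi)=0,\ |\gamma-t| \leq x^{\eps}\}\big),
\qquad f(\delta)=\frac{2\delta}{3-\delta}.
\]
Note that $\lambda(\psi,t) \leq 2\Theta-1$, $f(\delta) \leq \delta$, $f'(\delta) \geq 2/3$ and $f(3/5)=1/2$.

\begin{lemma}\label{LDensity}
For $B,T \geq 1$ and $\delta \in [0,1]$, we have
\[
\sum_{b \leq B}\ \sums_{\psi \md{b}}\meas\{|t| \leq T : \lambda(\psi,t) \geq \delta\} \lx (B^2T)^{1-f(\delta)}.
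\]
If $\delta \geq 3/5$, the right-hand side may be replaced by $(B^2T)^{1-\delta}$.
\end{lemma}

\begin{proof}
The total number of zeros of these $L$-functions with $\beta \geq \sigma$ and $|\gamma| \leq T$ is $\lx (B^2T)^{3(1-\sigma)/(2-\sigma)}$ for $1/2 \leq \sigma \leq 4/5$, by Montgomery \cite[Theorem 12.2]{Mo}. It is $\lx (B^2T)^{2(1-\sigma)}$ for $4/5 \leq \sigma \leq 1$, by Jutila \cite[Theorem 1]{Ju}. The case $\delta=0$ of the lemma is trivial. Otherwise we take $\sigma=(1+\delta)/2$ and replace $T$ by $T+x^{\eps}$.
\end{proof}

In the next two lemmas $v(u)=w(u)u^{-c}$, where $c \in [0,2]$ is arbitrary, and
\[
P(\chi,t)=\sum_{m \geq 1}\chi(m)m^{-it}v(m/N).
\]
The Mellin transform $\widetilde v$ is entire and decays rapidly in vertical strips, uniformly in $c$.

\begin{lemma}\label{LPoint}
Let $\psi$ be primitive modulo $b$, let $k \geq 1$ be an integer, and let $N \geq 1/2$ and $\delta=\lambda(\psi,t)$. Then
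\[
\Big|\sum_{(n,k)=1}\mu(n)\psi(n)n^{-it}v(n/N)\Big|^2 \lx N^{1+\delta}.
\]
If $b>1$, we also have $|P(\psi,t)|^2 \lx N\min\{N,b(1+|t|)/N\}^{\delta}$.
\end{lemma}

\begin{proof}
Let $\sigma=(1+\delta)/2$. We use Littlewood's argument \cite[Theorem 14.2]{Ti}, applying the Borel--Carath\'eodory and three circles theorems to $\log L(s,\psi)$ in zero-free discs centred on $\Re(s)=2$. (For $b=1$, use $(s-1)\zeta(s)/s$.) It shows that $1/L(s+it,\psi)$, and also $L(s+it,\psi)$ if $b>1$, is $\lx 1$ for $\Re(s) \geq \sigma+\eps$ and $|\Im(s)| \leq x^{\eps}/2$.

Express both sums by Mellin inversion, truncate at $|\Im(s)|=x^{\eps}/2$, and move to $\Re(s)=\sigma+\eps$. The Euler factors at $p \mid k$ contribute $\lx 1$, so both sums are $\lx N^{\sigma}$. For $P(\psi,t)$ we may instead move to $\Re(s)=1-\sigma-\eps$. The functional equation then gives $P(\psi,t) \lx N^{1-\sigma}(b(1+|t|))^{\sigma-1/2}$.
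\end{proof}

\begin{lemma}\label{LMean}
Let $R \geq 2$, $1 \leq N \leq R$, $T \geq 1$ and $N'=\min\{N,RT/N\}$. For $\chi$ primitive of conductor in $[R,2R)$, we have
\begin{equation}\label{Cap}
\int_{-T}^T|P(\chi,t)|^2dt \lx RT.
\end{equation}
Let $\chi_1$ be primitive modulo $r_1$, and let $\chi_2$ run over the real primitive characters whose conductors $r_2$ satisfy $(r_1,r_2)=1$ and $R \leq r_1r_2<2R$. For $|t| \leq T$, we have
\begin{equation}\label{Quad}
\sum_{\chi_2}|P(\chi_1\chi_2,t)|^2 \lx N\left(R/r_1+N'\right).
\end{equation}
\end{lemma}

\begin{proof}
We use the classical reflection argument. Write $P(\chi,t)$ as the integral of $L(s+it,\chi)N^s\widetilde v(s)/2\pi i$ over $\Re(s)=-1$, apply the functional equation, and expand the dual series in a variable $l$. The terms with $l>x^{\eps}RT/N$ are negligible, as one sees by moving far to the left. For the others we move to $\Re(s)=1/2$, where the gamma factor has modulus $1$. This gives, for $|t| \leq T$,
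\[
|P(\chi,t)|^2 \ll N\int_{\mathbb{R}}\Big|\sum_{l \leq x^{\eps}RT/N}\frac{\chi(l)}{l^{1/2+i(t+u)}}\Big|^2\frac{du}{1+u^2}+1.
\]
The mean value theorem for Dirichlet polynomials now bounds the integral in \eqref{Cap} by $\lx N(T+RT/N) \ll RT$. The second part of Lemma \ref{LSieve} bounds the sum in \eqref{Quad} by $\lx N(R/r_1+RT/N)$. Applied directly to $P$, it gives $\lx N(R/r_1+N)$.
\end{proof}

We turn to the M\"obius function. Let $1/2 \leq D \leq x$ and $\alpha_d=\mu(d)w(d/D)$.

\begin{lemma}\label{LMobius}
For $B \geq 1$ and $T \geq 1$, with no upper bound on $T$, we have
\[
\sum_{B \leq h<2B}\ \sum_{a \md{h}}\int_{-T}^T\Big|\sum_{d \equiv a \md{h}}\alpha_dd^{-it}\Big|^2dt \lx BTD+T^{1/2}D^{2\Theta}.
\]
\end{lemma}

\begin{proof}
We first show that, uniformly in $k$ and with $Z=B^2T$,
\begin{equation}\label{Prim}
\sum_{b \leq B}\ \sums_{\psi \md{b}}\int_{-T}^T\Big|\sum_{(d,k)=1}\alpha_d\psi(d)d^{-it}\Big|^2dt \lx ZD+Z^{1/2}D^{2\Theta}.
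\end{equation}
Lemma \ref{LSieve} gives the bound $ZD+D^2$. This suffices if $Z \geq D$, and also if $Z \geq D^{1/2}$ and $\Theta \geq 7/8$. In the other cases, Lemmas \ref{LDensity} and \ref{LPoint} give the bound
\[
\max_{0 \leq \delta \leq 2\Theta-1}Z^{1-f(\delta)}D^{1+\delta}.
\]
This equals $ZD$ if $\Theta=1/2$. If $\Theta \geq 7/8$ and $Z<D^{1/2}$, it is at most $Z^{3(1-\Theta)}D^{2\Theta}$, because $1-f(\delta) \leq 3(1-\delta)/2$. This proves \eqref{Prim}.

For given $h$ and $t$, the classes $a$ with $(a,h)=g$ contribute
\[
\frac{|\mu(g)|}{\varphi(h/g)}\sum_{\psi \md{h/g}}\Big|\sum_{(d,h)=1}\mu(d)\psi(d)d^{-it}w(gd/D)\Big|^2,
\]
which vanishes unless $g \leq 2D$. Let $b$ be the conductor of $\psi$ and write $h=bk$, so that $g \mid k$. We have $1/\varphi(h/g) \lx g/B$. For fixed $k$ and $g$, we apply \eqref{Prim} with $2B/k$ and $D/g$ in place of $B$ and $D$. The total is
\[
\lx \sum_{k<2B}\sum_{g \mid k}\frac1B\left(\frac{B^2TD}{k^2}+\frac{BT^{1/2}D^{2\Theta}}{k}\right) \lx BTD+T^{1/2}D^{2\Theta}. \qedhere
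\]
\end{proof}

The following consequence is the main tool in the proof of Proposition \ref{P1}. It allows a different kernel for each modulus, and it gains when these kernels have thin supports.

\begin{lemma}\label{LKernel}
Let $B,T \geq 1$ and $\nu>0$. For $B \leq h<2B$, let $K_h$ be a smooth compactly supported function on $\mathbb{R}^2$ such that $\partial_1^i\partial_2^jK_h \ll T^{i+j}$ for $0 \leq i,j \leq 2$. Assume that its support meets every horizontal and every vertical line in a set of measure $O(\nu)$. Then
\[
\sum_{B \leq h<2B}\Big|\sum_{d_1 \equiv d_2 \md{h}}\alpha_{d_1}\alpha_{d_2}K_h(\log d_1,\log d_2)\Big| \lx \nu\left(BTD+T^{1/2}D^{2\Theta}\right).
\]
\end{lemma}

\begin{proof}
Let $\varpi(u)=\frac T2e^{-T|u|}$, so that $\int\varpi(u)e^{-itu}du=(1+t^2/T^2)^{-1}$. Then $K_h$ is the convolution of $\varpi \otimes \varpi$ with
\[
K_h^{\sharp}=(1-T^{-2}\partial_1^2)(1-T^{-2}\partial_2^2)K_h.
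\]
The function $K_h^{\sharp}$ is $O(1)$ and vanishes outside the support of $K_h$. Given a class $a$ modulo $h$, put $F(u)=\sum_{d \equiv a}\alpha_d\varpi(u-\log d)$. By Schur's test and Plancherel's theorem, the terms $d_1 \equiv d_2 \equiv a$ contribute
\[
\iint K_h^{\sharp}(u_1,u_2)F(u_1)F(u_2)\,du_1du_2 \ll \nu\int|F|^2 \ll \nu\int_{\mathbb{R}}\Big|\sum_{d \equiv a}\alpha_dd^{-it}\Big|^2\frac{dt}{(1+t^2/T^2)^2}.
\]
We sum over $a$ and $h$, and apply Lemma \ref{LMobius} at the heights $2^jT$ for $j \geq 0$.
\end{proof}

The exponent $3/11$ comes from an elementary inequality.

\begin{lemma}\label{LIneq}
Let $R,N,T,N'$ be as in Lemma \ref{LMean}. For $\delta \in [0,1]$, we have
\[
N^{(1-\delta)/2}(R^2T)^{-f(\delta)}\min\{N'^{\delta},R/N\} \leq R^{1/2-11\delta/6}.
\]
\end{lemma}

\begin{proof}
Write $f=f(\delta)$, $N=R^{1-2\kappa}$, $T=R^{\tau}$ and $\ell=\min\{1-2\kappa,2\kappa+\tau\}$. We must show that
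\[
\Xi=(4/3+\kappa)\delta-\kappa-(2+\tau)f+\min\{\delta\ell,2\kappa\} \leq 0.
\]
If $\kappa \leq 1/6$, we bound the minimum by $\theta\delta(2\kappa+\tau)+2\kappa(1-\theta)$, where $\theta=2/(3-\delta) \leq 1$. Since $6\delta-1 \leq 9\delta^2$, we get
\[
(3-\delta)\Xi \leq -\tfrac43\delta^2+\kappa(6\delta-1-\delta^2) \leq (8\kappa-\tfrac43)\delta^2 \leq 0.
\]
If $1/6 \leq \kappa \leq 1/4$, we use $\delta\ell \leq (2\kappa+\tau)f+(1-2\kappa)(\delta-f)$, and get
\[
(3-\delta)\Xi \leq -(\tfrac73-\kappa)\delta^2+(1+6\kappa)\delta-3\kappa.
\]
This quadratic has discriminant $(4\kappa-1)(12\kappa-1) \leq 0$, so it is never positive. Finally, if $\kappa \geq 1/4$, we use $\ell \leq 1-2\kappa$ and $\tau \geq 0$, and get
\[
\Xi \leq (\tfrac73-\kappa)\delta-\kappa-2f \leq \tfrac{25}{12}\delta-\tfrac14-2f=-\frac{(5\delta-3)^2}{12(3-\delta)}. \qedhere
\]
\end{proof}

\section{Proofs}

If $y<1$ then $W(y,D,R) \ll 1$, so in both propositions we may assume that $y \geq 1$. Replacing $y$ by $\lfloor y\rfloor+1/2$ changes $E_D(\chi;y)$ only for principal $\chi$, and then by $O(1)$. We make this replacement when convenient.

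Let $B_1(u)=u-\lfloor u\rfloor-1/2$, and let $\|u\|$ be the distance from $u$ to $\mathbb{Z}$. We shall use the formulas
\begin{gather}
\#\{1 \leq m \leq u : m \equiv b \md{r}\}-\frac ur=B_1\left(-\frac br\right)-B_1\left(\frac{u-b}{r}\right), \label{Count}\\
B_1(u)=-\sum_{0<|l| \leq x^{10}}\frac{e(lu)}{2\pi il}+O\left(\frac1{x^{10}\|u\|}\right). \label{Saw}
\end{gather}

\subsection{Proof of Proposition \ref{P1}}

Let $y$ be a half-integer and set $G=y/RD^2$, so that $G \gg 1$. We have $\|(y/d^2-b)/r\| \geq 1/2rd^2$ for every integer $b$. For $\chi$ primitive modulo $r$, the formulas \eqref{Count} and \eqref{Saw} therefore give
\[
E_D(\chi;y)=\sum_{|l| \leq x^{10}}c_l(\chi)\sum_d\alpha_d\chi^2(d)e\left(\frac{ly}{rd^2}\right)+O(1),
\qquad c_l(\chi) \lx \frac{r^{1/2}}{1+|l|}.
\]
Here we have bounded Gauss sums for $l \neq 0$, and used the P\'olya--Vinogradov inequality for $l=0$.

We apply the Cauchy--Schwarz inequality to the sum over $l$. A character modulo $r$ has $\lx 1$ square roots, so we may then replace $\chi^2$ by a character running over the whole group, and use orthogonality. For some $Y \in [1,2x^{10}]$, we obtain
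\[
W(y,D,R) \lx R^2+\frac{R^2}{Y}\sum_{|l| \leq Y}\ \sum_{R \leq r<2R}\ \sum_{a \md{r}}\Big|\sum_{d \equiv a \md{r}}\alpha_de\left(\frac{ly}{rd^2}\right)\Big|^2.
\]
Fix a smooth $w_0 \geq 0$, equal to $1$ on $[1/2,2]$ and supported in $[1/3,3]$. Fix also an even Schwartz function $F \geq 0$ such that $F \geq 1$ on $[-1,1]$ and $\widehat F$ is supported in $[-1/4,1/4]$. By Poisson summation,
\[
\Omega(\theta)=\frac1Y\sum_{l \in \mathbb{Z}}F(l/Y)e(l\theta)=\sum_{j \in \mathbb{Z}}\widehat F(Y(\theta-j)).
\]
Hence $\Omega^{(i)} \ll_i Y^i$, and $\Omega(\theta)=0$ unless $\|\theta\| \leq 1/4Y$. By positivity, we have $W(y,D,R) \lx R^2(1+\mathcal{A})$, where
\[
\mathcal{A}=\sum_rw_0(r/R)\sum_{d_1 \equiv d_2 \md{r}}\alpha_{d_1}\alpha_{d_2}\,\Omega\left(\frac yr\left(\frac1{d_1^2}-\frac1{d_2^2}\right)\right).
\]
We estimate $\mathcal{A}$ in three ways. Trivially,
\begin{equation}\label{A1}
\mathcal{A} \ll RD+D^2.
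\end{equation}

For the other two, we insert the redundant factor $w_0(d_1/D)w_0(d_2/D)$ and work in the variables $\log d_1$ and $\log d_2$. For fixed $r$, the argument of $\Omega$ has all its derivatives $O(G)$, and its two first derivatives have size $\asymp G$. On a horizontal or vertical line it thus comes within $1/4Y$ of $O(G)$ integers, each time on an interval of length $O(1/GY)$. Lemma \ref{LKernel} applies with $B \asymp R$, $T=1+GY$ and $\nu=1/Y$, and gives
\begin{equation}\label{A2}
\mathcal{A} \lx GRD+G^{1/2}D^{2\Theta}=y/D+G^{1/2}D^{2\Theta}.
\end{equation}

We now switch to the complementary divisor. The terms $d_1=d_2$ contribute $O(RD)$. By symmetry it remains to treat $d_2=d_1+hr$ with $h \geq 1$. Eliminating $r$, these terms become
\[
\sum_{h \geq 1}\ \sum_{d_1 \equiv d_2 \md{h}}\alpha_{d_1}\alpha_{d_2}\,w_0\left(\frac{d_2-d_1}{hR}\right)\Omega\left(yh\left(\frac1{d_1d_2^2}+\frac1{d_1^2d_2}\right)\right).
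\]
Restrict to $B \leq h<2B$ and put $\xi=BR/D$. The sum is empty unless $\xi \ll 1$. The factor $w_0$ has derivatives of order $j$ which are $O(\xi^{-j})$, and on each horizontal or vertical line it is supported in a set of measure $O(\xi)$. The argument of $\Omega$ has all its derivatives $O(\xi G)$, and its two first derivatives have size $\asymp \xi G$. Lemma \ref{LKernel} therefore applies with
\[
T=1+\frac1{\xi}+\xi GY, \qquad \nu=\min\left\{\xi,\frac{1+\xi G}{\xi GY}\right\}.
\]
Whatever the value of $Y$, we have $\nu T \ll 1+\xi G \ll G$. As $\nu \ll 1$, we also have $\nu T^{1/2} \ll G^{1/2}$. Summing over dyadic $B \ll D/R$, we find that
\begin{equation}\label{A3}
\mathcal{A} \lx RD+GD^2/R+G^{1/2}D^{2\Theta}=RD+y/R^2+G^{1/2}D^{2\Theta}.
\end{equation}

Together, \eqref{A1}, \eqref{A2} and \eqref{A3} give
\[
W(y,D,R) \lx R^3D+R^2G^{1/2}D^{2\Theta}+R^2\min\{D^2,y/D,y/R^2\}.
\]
Since $D \ll (y/R)^{1/2}$, the first two terms are $O(y^{1/2}R^{5/2}+y^{\Theta}R^{2-\Theta})$. Since $\min\{D^2,y/D\} \leq y^{2/3}$, Proposition \ref{P1} follows.

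\subsection{Proof of Proposition \ref{P2}}

If $R=1$ then $\Delta(\chi;y/d^2)=-y/d^2$ for all relevant $d$. Lemma \ref{LPoint} gives $W(y,D,1) \lx y^2D^{2\Theta-4} \ll x^{\Theta}$, which is acceptable. We now assume that $R \geq 2$.

We open $\Delta$ and insert $1=\sum_Nw(m/N)$, where $N \geq 1$ runs over the powers of $2$. As $md^2 \leq y$, only the values $N \leq 8y/D^2$ occur. These satisfy $N<2R$, and so $N \leq R$. We take $y$ to be a half-integer, and detect $md^2 \leq y$ by Perron's formula on the line $\Re(s)=c=1/\log x$, truncated at height $x^3$. The contribution of $N$ to $E_D(\chi;y)$ is then
\[
\lx 1+\int_{|t| \leq x^3}|P(\chi,t)M(\chi,t)|\frac{dt}{1+|t|},
\qquad M(\chi,t)=\sum_d\alpha_d\chi^2(d)(d/D)^{-2c}d^{-2it}.
\]
We split the integral dyadically and apply the Cauchy--Schwarz inequality. Let $\psi$ be the primitive character inducing $\chi^2$, and set
\[
\mathcal{P}(\chi)=\frac1{NT}\int_{-T}^T|P(\chi,t)|^2dt,
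\qquad m_{\delta}(\chi)=\frac1T\meas\{|t| \leq T : \lambda(\psi,2t) \geq \delta\} \leq 2.
\]
Bounding $M(\chi,t)$ by Lemma \ref{LPoint}, and rounding $\lambda(\psi,2t)$ down to a multiple of $\eps$, we obtain
\[
W(y,D,R) \lx R^2+\max_{N,T,\delta}\Sigma,
\qquad \Sigma=x^{(1+\delta)/2}N^{(1-\delta)/2}\sum_{\chi}\mathcal{P}(\chi)m_{\delta}(\chi).
\]
Here $1 \leq T \leq 2x^3$, $0 \leq \delta \leq 2\Theta-1$, and $\chi$ runs over the primitive characters of conductor in $[R,2R)$. We have also used $D \ll (x/N)^{1/2}$. We claim that
\begin{equation}\label{Claim}
\Sigma \lx x^{1/2}R^{5/2}\left(xR^{-11/3}\right)^{\delta/2}+x^{\Theta}R^{2-\Theta}.
\end{equation}

Factor $\chi$ into primitive characters of prime power conductor. Let $\chi_2$ be the product of the real factors and $\chi_1$ the product of the others, and let $r_2$ and $r_1$ be their conductors. Squaring a non-real primitive character of conductor $p^k$ preserves the conductor if $p$ is odd, and halves it if $p=2$. Thus $\psi$ depends only on $\chi_1$, its conductor is $r_1$ or $r_1/2$, and each $\psi$ comes from $\lx 1$ characters $\chi_1$. We split into dyadic ranges $S \leq r_1<2S$, where $S \leq R$. For each $\chi_1$ there are $O(R/S)$ choices of $\chi_2$.

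Assume first that $\delta \geq 3/5$. We sum over $\chi_2$ using \eqref{Quad}, and then over $\chi_1$ using the second part of Lemma \ref{LDensity}. This gives
\[
\sum_{\chi}\mathcal{P}(\chi)m_{\delta}(\chi) \lx \max_S\frac{(S^2T)^{1-\delta}}{T}\left(\frac RS+N'\right) \leq R+R^{2-2\delta}T^{-\delta}N'.
\]
The first term contributes at most $R^2(x/R)^{(1+\delta)/2} \leq x^{\Theta}R^{2-\Theta}$ to $\Sigma$. For the second we use $N' \leq N^{(1+\delta)/4}(RT/N)^{(3-\delta)/4}$, and find a contribution of at most
\[
x^{(1+\delta)/2}R^{(11-9\delta)/4}T^{(3-5\delta)/4}.
\]
For $\delta \geq 3/5$, the exponent of $T$ is not positive and $(11-9\delta)/4 \leq 5/2-11\delta/6$. This proves \eqref{Claim} in this case.

Assume now that $\delta<3/5$, and put $Z=R^2T$. As $f(\delta)<1/2$, Lemma \ref{LDensity} gives
\begin{equation}\label{Mass}
\sum_{\chi}m_{\delta}(\chi) \lx \max_S\frac{R}{ST}(S^2T)^{1-f(\delta)} \leq R^2Z^{-f(\delta)}.
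\end{equation}
We have two bounds for $\mathcal{P}(\chi)$. By \eqref{Cap} and Lemma \ref{LPoint} respectively,
\[
\mathcal{P}(\chi) \lx \frac RN \qquad \text{and} \qquad \mathcal{P}(\chi) \lx \frac1T\int_{-T}^TN'^{\lambda(\chi,t)}dt.
\]
The first can be combined directly with \eqref{Mass}. When we use the second, the $t$ with $\lambda(\chi,t)<\delta$ contribute $\lx R^2Z^{-f(\delta)}N'^{\delta}$ to $\sum_{\chi}\mathcal{P}(\chi)m_{\delta}(\chi)$, again by \eqref{Mass}. For the remaining $t$, we use $m_{\delta}(\chi) \leq 2$ and apply Lemma \ref{LDensity} to the characters $\chi$ themselves. They contribute
\[
\lx \max_{\delta \leq \delta' \leq 1}R^2Z^{-f(\delta')}N'^{\delta'}=R^2Z^{-f(\delta)}N'^{\delta},
\]
because $N' \leq Z^{1/2}$ and $f' \geq 2/3$. Hence
\begin{equation}\label{Small}
\Sigma \lx x^{(1+\delta)/2}N^{(1-\delta)/2}R^2Z^{-f(\delta)}\min\{N'^{\delta},R/N\},
\end{equation}
and Lemma \ref{LIneq} completes the proof of \eqref{Claim}.

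The first term in \eqref{Claim} is monotonic in $\delta$. It equals $x^{1/2}R^{5/2}$ at $\delta=0$, which is the only value allowed when $\Theta=1/2$. At $\delta=2\Theta-1$ it equals $x^{\Theta}R^{(13-11\Theta)/3}$, and $(13-11\Theta)/3 \leq 2-\Theta$ for $\Theta \geq 7/8$. This proves \eqref{P2a}.

To prove \eqref{P2b}, we take $\Theta=1$. If $x>R^3$, it follows from \eqref{P2a}. If $x \leq R^3$, then \eqref{Claim} gives $\Sigma \lx x^{1/2-\delta/9}R^{5/2}+xR$. For $\delta \geq 3/5$, we have $x^{-\delta/9} \leq (N/R)^{1/20}$. For $\delta<3/5$, the bound \eqref{Small} also gives $\Sigma \lx x^{1/2+\delta}R^{5/2}(N/R)^{1/2}$, and
\[
\min\{x^{-\delta/9},x^{\delta}(N/R)^{1/2}\} \leq (N/R)^{1/20}.
\]
Since $N \leq 8y/D^2$, we obtain \eqref{P2b}.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S33}

The identity $|\mu(n)|=\sum_{d^2 \mid n}\mu(d)$ gives
\begin{equation}\label{Expand}
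E(x;q,a)=\sums_{d \geq 1}\mu(d)\left(\#\{1 \leq m \leq x/d^2 : md^2 \equiv a \md{q}\}-\frac{x}{qd^2}\right).
\end{equation}
By orthogonality,
\[
V(x;q)=\frac1{\varphi(q)}\sum_{\chi \md{q}}\Big|\sum_{j \geq 0}E_{2^j}(\chi;x)\Big|^2.
\]
For $D>x$, the sum $E_D(\chi;x)$ vanishes unless $\chi$ is principal, and it is then $O(x/D)$. Such $D$ may be ignored.

Let $\chi$ modulo $q=rg$ be induced by the primitive character $\chi'$ modulo $r$. We have
\[
\Delta(\chi;u)=\sum_{n \mid g}\mu(n)\chi'(n)\Delta(\chi';u/n),
\qquad \mu(d)\mathbf{1}_{(d,g)=1}=\sum_{k \mid d,\ k \mid g^{\infty}}\mu(d/k),
\]
and therefore
\[
E_D(\chi;x)=\sum_{n \mid g}\ \sum_{k \mid g^{\infty},\ k \leq 2D}\mu(n)\chi'(nk^2)E_{D/k}\left(\chi';\frac{x}{nk^2}\right).
\]
For each $g$ there are $\lx 1$ pairs $(n,k)$, and $1/\varphi(q) \lx 1/rg$. Summing first over $r$ and $\chi'$, we deduce that
\begin{equation}\label{Reduction}
\sum_{q \leq Q}\frac1{\varphi(q)}\sum_{\chi \md{q}}|E_D(\chi;x)|^2 \lx \sup\frac{W(y,D',R)}{R},
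\end{equation}
where the supremum is over $R \leq Q$, $y \leq x$ and $1/2 \leq D' \leq x$ such that $y/D'^2 \leq x/D^2$. By Propositions \ref{P1} and \ref{P2},
\begin{equation}\label{Both}
W(y,D',R)/R \lx x^{1/2}R^{3/2}+x^{\Theta}R^{1-\Theta}+\min\{x/R,x^{2/3}R\}.
\end{equation}

The minimum in \eqref{Both} is at most $x^{4/5}R^{1/5}$, which does not exceed $x^{\Theta}R^{1-\Theta}$ when $\Theta \geq 7/8$. This proves Theorem \ref{T1}.

Now let $\Theta=1/2$. The minimum is also at most $x^{5/6}$, and $x^{5/6} \leq x^{1/2}Q^{3/2}$ for $Q \geq x^{2/9}$. If $q$ runs over the primes in $(Q/2,Q]$, only $R=1$ and $R \asymp Q$ occur in \eqref{Reduction}. The minimum is then $O(x^{2/3}+x/Q)$, which is acceptable for $Q \geq x^{1/5}$. This proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

We take $\Theta=1$, so that nothing is assumed. Changing $x$ by $O(1)$ changes $V(x;q)^{1/2}$ by $O(1)$, so we may suppose that $x$ is a half-integer. Put
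\[
z=(x/Q)^{1/2}x^{\eta/2}, \qquad \mathcal{M}=x^{1/2}Q^{3/2}.
\]
Let $V_0(q)$ and $V_1(q)$ be defined like $V(x;q)$, but with the weights $\omega(d/z)$ and $1-\omega(d/z)$ respectively inserted in \eqref{Expand}. Then
\begin{equation}\label{Split}
|V(x;q)-V_0(q)| \leq V_1(q)+2V_0(q)^{1/2}V_1(q)^{1/2}.
\end{equation}

We have $1-\omega(d/z)=\sum_{j \geq 1}w(d/2^jz)$. We may thus bound the sum of the $V_1(q)$ by \eqref{Reduction}, where now $y/D'^2 \leq Qx^{-\eta}/4$. If $R \leq Qx^{-\eta/2}$ we use \eqref{Both}. Otherwise $y/RD'^2<x^{-\eta/2}/4$, and we use \eqref{P2b}. Since $x \ll \mathcal{M}x^{-3\eta/2}$, we get
\begin{equation}\label{V1}
\sum_{q \leq Q}V_1(q) \lx \mathcal{M}x^{-\eta/40}.
\end{equation}

We now evaluate $V_0(q)$ for $Q/2<q \leq Q$. Let $H=x/q$. By \eqref{Count} and \eqref{Saw}, the sum \eqref{Expand} weighted by $\omega(d/z)$ equals
\[
\sums_d\mu(d)\omega(d/z)\sum_{0<|l| \leq x^{10}}\frac{e(lH/d^2)-1}{2\pi il}\,e\left(-\frac{al\overline{d}^2}{q}\right)+O(x^{-5}),
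\]
where $\overline d$ is the inverse of $d$ modulo $q$. Taking the square of the modulus and summing over $a$ produces the Ramanujan sum of modulus $q$ at $n=l_1d_2^2-l_2d_1^2$. If $n \neq 0$, it is bounded by $(q,n)$, and $\sum_{q \leq Q}(q,n) \lx Q$. After summation over $q$, the terms with $n \neq 0$ therefore contribute $\lx Qz^2 \ll \mathcal{M}x^{-\eta/2}$ in absolute value.

If $n=0$, we write $d_i=gk_i$ with $(k_1,k_2)=1$, so that $l_i=lk_i^2$ for some $l \neq 0$. The sum over $l$ can be completed at negligible cost, and
\[
\sum_{l \neq 0}\frac{\sin^2(\pi lu)}{(\pi l)^2}=\{u\}(1-\{u\})=:J(u).
\]
These terms thus contribute
\[
\varphi(q)\sums_gJ(H/g^2)\sums_{(k_1,k_2)=1}\frac{\mu(gk_1)\mu(gk_2)}{k_1^2k_2^2}\,\omega(gk_1/z)\,\omega(gk_2/z).
\]
As $J(u) \leq u$, removing the weights $\omega$ costs $\ll q\sum_gHg^{-2}\min\{1,g/z\} \lx qH/z$. We are left with $\varphi(q)\sum_gb_q(g)J(H/g^2)$, where
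\[
b_q(g)=|\mu(g)|\mathbf{1}_{(g,q)=1}\prod_{p \nmid gq}\left(1-\frac2{p^2}\right).
\]
Comparing Euler products shows that $\sum_n|(\mu \ast b_q)(n)|n^{-1/2-\eps} \lx 1$. Hence, for $u \geq 1$,
\[
\sum_{g \leq u}b_q(g)-\beta_qu \lx u^{1/2+\eps},
\qquad \beta_q=\frac{\varphi(q)}{q}\prod_{p \nmid q}\left(1-\frac3{p^2}+\frac2{p^3}\right).
\]
We treat $g \leq H^{2/5}$ trivially. For larger $g$ we sum by parts, noting that $J$ is Lipschitz. This gives
\[
\sum_gb_q(g)J(H/g^2)-\beta_qH^{1/2}\int_0^{\infty}J(u^{-2})du \lx H^{2/5}.
\]
Since $\int_0^{\infty}\sin^2(\pi lt)t^{-3/2}dt=\pi|l|^{1/2}$, the integral equals $\zeta(3/2)/\pi$. Since $1-3p^{-2}+2p^{-3}=(1-1/p)^2(1+2/p)$, the main term is exactly $C_qx^{1/2}q^{1/2}$. Recalling that $H \gg x^{\eta}$, we conclude that
\[
\sum_{Q/2<q \leq Q}\left|V_0(q)-C_qx^{1/2}q^{1/2}\right| \lx \mathcal{M}x^{-\eta/10}.
\]
In particular, the sum of the $V_0(q)$ is $O(\mathcal{M})$. By \eqref{Split}, \eqref{V1} and the Cauchy--Schwarz inequality, the sum in Theorem \ref{T3} is $\lx \mathcal{M}x^{-\eta/80}$. It remains to take $\eps$ small in terms of $\eta$.

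\subsection{Proof of Theorem \ref{T4}}

We may assume that $\psi$ is primitive, of conductor $b$. Let $\rho$ be a zero of $L(s,\psi^2)$ with real part $\beta \in (1/2,1)$. Implied constants may depend on $\psi$, $\rho$ and $\Theta$. Set $\vartheta=(2\Theta-1)/(2\Theta+1)$ and $Q=x^{\vartheta}$.

Consider the primitive characters $\chi=\psi\left(\frac{\cdot}{k}\right)$, where $k$ is squarefree, coprime to $2b$, and $Q/2<bk \leq Q$. There are $\asymp Q$ of them, and their conductors are distinct. In this subsection $\|\cdot\|$ denotes the quadratic mean over this family. Put $S(\chi;y)=\sum_{n \leq y}|\mu(n)|\chi(n)$. For $1 \leq y \leq x$, orthogonality gives
\begin{equation}\label{Hyp}
\|S(\chi;y)\|^2 \ll \sum_{q \leq Q}V(y;q) \lx x^{1/2}Q^{3/2}.
\end{equation}
The last step is our assumption if $y \geq Q$, and follows from $V(y;q) \ll y^2/q+q$ if $y<Q$.

We isolate $\rho$ with a kernel which cancels all the other zeros, a device used by Pintz \cite{Pi1}. Let $X=x^{1-\eps}$ and
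\[
\Phi(s)=e^{s^2}\frac{(2s-1)L(2s,\psi^2)}{2s-\rho},
\qquad I(\chi)=\frac1{2\pi i}\int_{(2)}\frac{L(s,\chi)}{L(2s,\chi^2)}\Phi(s)X^sds.
\]
The function $\Phi$ is entire and decays rapidly in vertical strips. Its inverse Mellin transform $\phi$ therefore satisfies $\phi'(u) \ll_A (1+u)^{-A}$ for every $A$. We have $I(\chi)=-\int_0^{\infty}S(\chi;uX)\phi'(u)du$, so \eqref{Hyp} gives $\|I(\chi)\| \lx x^{1/4}Q^{3/4}$.

On the other hand, $L(2s,\psi^2)/L(2s,\chi^2)=\prod_{p \mid k}(1-\psi^2(p)p^{-2s})^{-1}$. This product and its inverse are $\lx 1$ for $\Re(s) \geq 1/4$. We move the contour to $\Re(s)=1/4$, where the integral is $\lx x^{1/4}Q^{1/2}$ by the convexity bound. The only possible pole on the way is at $s=\rho/2$. Hence $x^{\beta/2}\|L(\rho/2,\chi)\| \lx x^{1/4}Q^{3/4}$. With $s_0=1-\overline{\rho}/2$, the functional equation turns this into
\begin{equation}\label{Last}
x^{\beta/2}Q^{(1-\beta)/2}\|L(s_0,\chi)\| \lx x^{1/4}Q^{3/4}.
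\end{equation}

It remains to see that $\|L(s_0,\chi)\| \gg 1$. Note that $\Re(s_0)>1/2$. In the series $\sum\chi(n)n^{-s_0}$, the terms $n>Q$ contribute $o(1)$ by the P\'olya--Vinogradov inequality. The terms $Q^{1/10}<n \leq Q$ have quadratic mean $o(1)$ by Lemma \ref{LSieve}. For $n \leq Q^{1/10}$ coprime to $b$, sieving for squarefree $k$ shows that the mean of $\left(\frac nk\right)$ is
\[
\mathbf{1}_{n=\square}\prod_{p \mid n}a_p+O(nQ^{-1/2}),
\]
where $a_2=1$ and $a_p=p/(p+1)$ for odd $p$. The mean of $L(s_0,\chi)$ therefore tends to the absolutely convergent product
\[
\prod_p\frac{1-(1-a_p)\psi^2(p)p^{-2s_0}}{1-\psi^2(p)p^{-2s_0}} \neq 0.
\]
As $\eps$ is arbitrary, \eqref{Last} now gives $\beta+\vartheta(1-\beta) \leq 1/2+3\vartheta/2$. This says that $\beta \leq \Theta$, and Theorem \ref{T4} follows.

\end{document}
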